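\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\est}{\widehat{\mu}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ass}{Assumption}
\newtheorem{remark}{Remark}

\title{Minimax Heavy-Tailed Mean Estimation in Smooth\\ Banach Spaces under Martingale Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

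\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a constant conditional mean in a $(q,\beta)$-smooth Banach space, $q\in(1,2]$. The conditional central $p$th moments of the observations, $p\in(1,2]$, are at most $v$ in norm and at most $w$ in each direction. We construct an estimator that knows none of $p,v,w$, and prove a deviation bound that is minimax optimal in all parameters up to a universal constant. The matching lower bound holds in every $\ell^\alpha$, $1<\alpha<\infty$, and in some space for every pair $(q,\beta)$. Our bound implies the separation of rates proposed by Whitehouse, Chugg, Martinez-Taboada and Ramdas, and is stronger when $p<2$. It holds uniformly in time at the cost of an iterated logarithm, which we show is necessary for every $p$. When $p=q=2$, a second estimator attains the leading term $(1+\varepsilon)\beta\sqrt{v/n}$ for any $\varepsilon>0$, and $\varepsilon=0$ is impossible in Hilbert space.
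\end{abstract}

\section{Introduction}

A finite-sample guarantee for a mean estimator should say how the error depends on the sample size $n$, on the failure probability $\delta$, and on the spread of the data. For Gaussian vectors the error has two parts. One depends on the total variance but not on $\delta$. The other depends on $\delta$, but only through the largest variance in a single direction. Lugosi and Mendelson~\cite{LM} showed that this \emph{separation of rates} can be achieved for heavy-tailed i.i.d.\ vectors as well.

Less is known when independence is weakened to martingale dependence. Whitehouse, Chugg, Martinez-Taboada and Ramdas~\cite{WCMR} treat this setting in $(2,\beta)$-smooth Banach spaces. Given a bound $v$ on the conditional central $p$th moment of the norm, their truncation estimator has error of order
\begin{equation}\label{eq:old}
\beta v^{1/p}\left(\frac{\log(1/\delta)}{n}\right)^{(p-1)/p}.
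\end{equation}
They leave three problems open. The first is to dispense with knowledge of $v$. The second is to cover spaces that are only $q$-smooth for some $q<2$. The third is to replace \eqref{eq:old} by
\begin{equation}\label{eq:conj}
\beta v^{1/p}\left(\frac1n\right)^{(p-1)/p}+\beta w^{1/p}\left(\frac{\log(1/\delta)}{n}\right)^{(p-1)/p},
\end{equation}
where $w$ bounds the $p$th moments of one-dimensional projections. They also hypothesize that the dependence of \eqref{eq:old} on $\beta$ is optimal.

We ask for the best possible rate as a function of all these parameters. The answer solves the three problems with one estimator, and shows that neither \eqref{eq:conj} nor the dependence on $\beta$ is optimal.

\subsection{Our Contributions}

\begin{enumerate}
\item We prove an upper bound under martingale dependence for all $p,q\in(1,2]$. The estimator depends only on $\delta$ and the space (Theorem~\ref{thm:main}).
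\item We prove a lower bound that matches it for all $p,q,\beta,v,w$, all $\delta\le1/4$ and all $n\ge16\log(4/\delta)$. It holds already for i.i.d.\ data (Theorem~\ref{thm:lower}).
\item For $p=q=2$ we bring the constant in the leading term down to $1+\varepsilon$, which is best possible in Hilbert space (Theorem~\ref{thm:sharp}).
\item We make the upper bound time-uniform and show that the resulting iterated logarithm cannot be avoided (Section~\ref{sec:lil}).
\end{enumerate}

Informally, the rate is governed by an \emph{effective dimension} $D$. If $p\le q$ and $D\le n$, the optimal error is of order
\[
w^{1/p}\left(\frac{D+\log(1/\delta)}{n}\right)^{(p-1)/p},\qquad D:=\left(\frac{\beta v^{1/p}}{w^{1/p}}\right)^{q/(q-1)}.
\]

For independent data, the usual route to separated rates in a general norm is symmetrization followed by the contraction principle. We use a different argument. Split the sample into $k$ blocks and fix a set of blocks. We scan this set in chronological order and discard each block that pushes the running sum too far in a certain predictable direction. Only the weak moment $w$ controls how many blocks are discarded, and smoothness makes the sum of the others small. The failure probability is small enough for a union bound over sets of blocks, which takes the place of a supremum over directions.

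\subsection{Related Work on Heavy-Tailed Mean Estimation}

For i.i.d.\ data, Minsker's geometric median-of-means~\cite{Minsker} attains \eqref{eq:old}; see \cite{WCMR}. Separated rates in general norms are due to Lugosi and Mendelson~\cite{LMnorms} and to Depersin and Lecu\'e~\cite{DL}. Oliveira and Resende~\cite{OR} allow $p<2$: their error is at most a constant times the expected error of the sample mean plus $w^{1/p}(\log(3/\delta)/n)^{(p-1)/p}$. This gives \eqref{eq:conj} in the i.i.d.\ case. Cherapanamjeri, Tripuraneni, Bartlett and Jordan~\cite{CTBJ} found the i.i.d.\ minimax rate in Euclidean $\R^d$ under a weak moment bound alone. Our rate is a dimension-free counterpart of theirs. Aden-Ali et al.~\cite{ACHLZ} determine the minimax expected $\ell^\alpha$ error for i.i.d.\ data with identity covariance. That is a different class of distributions, on which projection-based medians of means can be suboptimal.

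Under martingale dependence, heavy-tailed confidence sequences were given in $\R$ by Wang and Ramdas~\cite{WR} and in $\R^d$ by Chugg, Wang and Ramdas~\cite{CWR}. Mollenhauer and Fiedler~\cite{MF} prove Fuk--Nagaev inequalities for plain martingale sums in smooth spaces. To our knowledge, \eqref{eq:old} is the best earlier estimation rate for smooth Banach spaces in this setting.

Concerning constants, Lee and Valiant~\cite{LV} obtain error $(1+o(1))\sqrt{v/n}$ for Euclidean i.i.d.\ data when $v/w\gg\log^2(1/\delta)$. Below this threshold, the method of Catoni and Giulini~\cite{CG} loses a factor of up to $\sqrt2$; see Gupta, Hopkins and Price~\cite{GHP}. Theorem~\ref{thm:sharp} removes the loss whenever $v/w\gg\log(1/\delta)$ and $n\gg\log(1/\delta)$.

Several of our tools are borrowed. For a fixed number of blocks, our objective is the median-of-means objective of \cite{LMnorms,DL}, written with convex hulls. We choose the number of blocks by the method of Goldenshluger and Lepski~\cite{GL}. Pathwise inequalities like Lemma~\ref{lem:path} appear in Rakhlin and Sridharan~\cite{RS} and Cutkosky and Mehta~\cite{CM}, and are close to Pinelis' arguments~\cite{Pinelis}. The selection of blocks resembles greedy proofs of the approximate Carath\'eodory theorem~\cite{Ivanov}. Theorem~\ref{thm:sharp} uses the notion of resilience of Steinhardt, Charikar and Valiant~\cite{SCV}, and the exhaustion argument behind Nikishin's factorization theorem~\cite{Nikishin}.

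\subsection{Preliminaries}

\begin{ass}\label{ass:smooth}
The real Banach space $(\B,\|\cdot\|)$ is separable and $(q,\beta)$-smooth for some $q\in(1,2]$ and $\beta\ge1$, meaning that
\begin{equation}\label{eq:smooth}
\|x+y\|^q+\|x-y\|^q\le2\|x\|^q+2\beta^q\|y\|^q\qquad\text{for all }x,y\in\B.
\end{equation}
\end{ass}

The spaces $\ell^\alpha$ and $L^\alpha$ are $(\alpha,1)$-smooth for $1<\alpha\le2$ and $(2,\sqrt{\alpha-1})$-smooth for $2\le\alpha<\infty$. Every superreflexive space satisfies \eqref{eq:smooth} for some $(q,\beta)$ after renorming~\cite{Pisier}. A space satisfying Assumption~\ref{ass:smooth} is uniformly smooth. Hence it is reflexive, its dual $\B^*$ is separable, and each $x\ne0$ has a unique norming functional $x^*$, which depends continuously on $x$. We put $0^*=0$ and write $\U$ for the unit ball of $\B^*$.

\begin{ass}\label{ass:mean}
The $\B$-valued sequence $(X_t)_{t\ge1}$ is adapted to a filtration $(\calF_t)_{t\ge0}$. There are $\mu\in\B$, $p\in(1,2]$ and $0<w\le v<\infty$ such that, for every $t\ge1$ and $u\in\U$, almost surely,
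\begin{enumerate}
\item[(1)] $\E(X_t\mid\calF_{t-1})=\mu$,
\item[(2)] $\E(\|X_t-\mu\|^p\mid\calF_{t-1})\le v$, and
\item[(3)] $\E(|\ip{u}{X_t-\mu}|^p\mid\calF_{t-1})\le w$.
\end{enumerate}
\end{ass}

Condition (3) always holds with $w=v$, so nothing is assumed beyond~\cite{WCMR}. By approximation with simple functions and Fatou's lemma, (3) extends to $\calF_{t-1}$-measurable random $u\in\U$.

\paragraph{Notation} We write $\E_t=\E(\,\cdot\mid\calF_t)$, $[k]=\{1,\dots,k\}$, and $p'=p/(p-1)$ for the conjugate of an exponent $p$. Throughout,
\[
Y_t=X_t-\mu,\qquad s=v^{1/p},\qquad\sigma=w^{1/p},\qquad D=(\beta s/\sigma)^{q'},\qquad L=\log(4/\delta).
\]
The letters $c$ and $C$ denote positive universal constants.

\paragraph{Outline} Section~\ref{sec:results} defines the estimator and states the results for a fixed sample size. Section~\ref{sec:proof} proves the upper bound, Section~\ref{sec:lil} treats time-uniform bounds, and Section~\ref{sec:compare} compares our rate with earlier ones. The appendices prove Theorems~\ref{thm:lower} and~\ref{thm:sharp}.

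\section{Main Result}\label{sec:results}

Suppose $N=kb$, where $k$ is a multiple of $8$. Split $X_1,\dots,X_N$ into $k$ consecutive blocks of length $b$, with averages $Z_1,\dots,Z_k$. For a candidate mean $m\in\B$, define
\begin{align*}
\rho_k(m)&:=\max_{J\subset[k],\ |J|=k/2}\dist\big(m,\conv\{Z_j:j\in J\}\big),\\
V_k(m)&:=\frac{40\beta}{N}\min_{T\subset[N],\ |T|\le k/4}\Big(\sum_{t\in[N]\setminus T}\|X_t-m\|^q\Big)^{1/q}.
\end{align*}
The first quantity is small when $m$ is near a median of the block averages in every direction. The second is a trimmed measure of spread.

Given $\delta\in(0,1)$ and $n\ge16L$, let $N$ be the largest power of two with $N\le n$. Let $\calK$ be the set of powers of two in $[8L,N]$; it contains $N$. If $80\beta N^{-1/q'}\le1$, put
\begin{equation}\label{eq:F}
F(m):=\min_{k\in\calK}\Big\{V_k(m)+\max_{j\in\calK,\ j\le k}\big(\rho_j(m)-V_j(m)\big)_+\Big\}.
\end{equation}
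Otherwise, put $F:=\rho_N$. Our estimator $\est_n$ is any measurable choice of a point with $F(\est_n)\le2\inf_mF(m)$. We check in Step~4 below that such a choice exists. The rate is
\begin{equation}\label{eq:rate}
R(n,L):=v^{1/p}\min\left\{1,\frac{\beta}{n^{(q-1)/q}}\right\}+w^{1/p}\left(\frac{(D\wedge n)+L}{n}\right)^{(p-1)/p}.
\end{equation}

\begin{theorem}[Main result]\label{thm:main}
Under Assumptions~\ref{ass:smooth} and~\ref{ass:mean}, for every $\delta\in(0,1)$ and $n\ge16L$,
\[
\P\big(\|\est_n-\mu\|\le C\,R(n,L)\big)\ge1-\delta.
\]
The estimator does not depend on $p$, $v$ or $w$.
\end{theorem}

\begin{corollary}[Separation of rates]\label{cor:sep}
If $q=2$ in Theorem~\ref{thm:main}, then with probability at least $1-\delta$,
\[
\|\est_n-\mu\|\le Cv^{1/p}\left(\frac{\beta^2}{n}\right)^{(p-1)/p}+Cw^{1/p}\left(\frac{\log(4/\delta)}{n}\right)^{(p-1)/p}.
\]
\end{corollary}

\begin{proof}
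Since $2/p'\le1$, we have $\min\{1,\beta n^{-1/2}\}\le(\beta^2/n)^{1/p'}$ and $\sigma D^{1/p'}=\sigma^{1-2/p'}(\beta s)^{2/p'}\le s\beta^{2/p'}$.
\end{proof}

This proves \eqref{eq:conj}, with no $\beta$ in the second term and with $\beta^{2(p-1)/p}\le\beta$ in the first. The next theorem shows that \eqref{eq:rate} admits no further improvement.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $\B=\ell^\alpha$, with $(q,\beta)=(\alpha,1)$ if $1<\alpha\le2$ and $(q,\beta)=(2,\sqrt{\alpha-1})$ if $2\le\alpha<\infty$. Let $p\in(1,2]$, $0<w\le v$, $\delta\in(0,1/4]$ and $n\ge L$. For every estimator $\est$ based on $n$ observations, there is an i.i.d.\ sequence satisfying Assumption~\ref{ass:mean} for which
\[
\P\big(\|\est-\mu\|\ge c\,R(n,L)\big)>\delta.
\]
Moreover, for every $q\in(1,2]$ and $\beta\ge1$, the same holds in some separable $(q,\beta)$-smooth space.
\end{theorem}

The constant in Theorem~\ref{thm:main} is large. With finite variance, it can be moved entirely into the weak term.

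\begin{theorem}[Leading constant]\label{thm:sharp}
Let Assumptions~\ref{ass:smooth} and~\ref{ass:mean} hold with $p=q=2$. For every $\varepsilon>0$ there is $C_{\varepsilon,\beta}$, depending only on $\varepsilon$ and $\beta$, with the following property. If $\delta\in(0,1)$ and $n\ge C_{\varepsilon,\beta}L$, then some estimator $\widetilde\mu_n$, not depending on $v$ or $w$, satisfies
\[
\P\left(\|\widetilde\mu_n-\mu\|\le(1+\varepsilon)\beta\sqrt{\frac vn}+C_{\varepsilon,\beta}\sqrt{\frac{w\log(4/\delta)}{n}}\right)\ge1-\delta.
\]
In $\ell^2$, where $\beta=1$, this statement is false for $\varepsilon=0$, even for i.i.d.\ data with $v$ and $w$ known.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We show that $F(\mu)$ is small, and that any two points at which $F$ is small are close together. In Steps 2 and 3, $N=kb$ need not be a power of two. For nonempty $I\subset[k]$, let $\overline Z_I$ be the average of $(Z_j)_{j\in I}$.

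\subsection{Step 1: Bounding a norm by a scalar sum}

A \emph{rule} assigns to every finite sequence $(y_1,\dots,y_{t-1})$ in $\B$, possibly empty, a functional $u_t\in\U$ in a Borel measurable way.

\begin{lemma}\label{lem:path}
\textup{(a)} There is a rule such that, for all $M$ and all $y_1,\dots,y_M\in\B$,
\[
\Big\|\sum_{t\le M}y_t\Big\|\le\sum_{t\le M}\ip{u_t}{y_t}+5\beta\Big(\sum_{t\le M}\|y_t\|^q\Big)^{1/q}.
\]
\textup{(b)} If $q=2$, then for each $A>0$ there is a rule such that $\|\sum_{t\le M}y_t\|\le\sum_{t\le M}\ip{u_t}{y_t}+A$ whenever $\beta^2\sum_{t\le M}\|y_t\|^2<A^2$.
\end{lemma}

\begin{proof}
Let $S_t=\sum_{i\le t}y_i$ and $A_t=\beta(\sum_{i\le t}\|y_i\|^q)^{1/q}$.

(a) By convexity, $\|x-y\|^q\ge\|x\|^q-q\|x\|^{q-1}\ip{x^*}{y}$. Subtracting this from \eqref{eq:smooth} gives
\begin{equation}\label{eq:taylor}
\|x+y\|^q\le\|x\|^q+q\|x\|^{q-1}\ip{x^*}{y}+2\beta^q\|y\|^q.
\end{equation}
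For $a\ge0$ let $f_a(x)=(\|x\|^q+a^q)^{1/q}$, which is $1$-Lipschitz in $x$ and in $a$. Let $g_a(x)=(\|x\|/f_a(x))^{q-1}x^*\in\U$, with $g_a(0)=0$. Take $u_t=g_{A_{t-1}}(S_{t-1})$ and set
\[
e_t:=f_{A_{t-1}}(S_t)-f_{A_{t-1}}(S_{t-1})-\ip{u_t}{y_t}.
\]
If $A_t\ge2A_{t-1}$, then $e_t\le2\|y_t\|\le2A_t\le4(A_t-A_{t-1})$. If $A_t<2A_{t-1}$, then \eqref{eq:taylor} and the concavity of $z\mapsto z^{1/q}$ give
\[
e_t\le\frac{2\beta^q\|y_t\|^q}{qA_{t-1}^{q-1}}=\frac{2(A_t^q-A_{t-1}^q)}{qA_{t-1}^{q-1}}\le2\Big(\frac{A_t}{A_{t-1}}\Big)^{q-1}(A_t-A_{t-1})\le4(A_t-A_{t-1}).
\]
In both cases $f_{A_t}(S_t)-f_{A_{t-1}}(S_{t-1})\le\ip{u_t}{y_t}+5(A_t-A_{t-1})$. Sum over $t$ and use $\|S_M\|\le f_{A_M}(S_M)$.

(b) By \eqref{eq:smooth}, the continuous function $z\mapsto\|x+zy\|^2-\beta^2z^2\|y\|^2$ is midpoint concave, hence concave. Comparing it with its tangent at $0$ yields
\[
\|x+y\|^2\le\|x\|^2+2\|x\|\ip{x^*}{y}+\beta^2\|y\|^2.
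\]
While $A_t<A$, put $\Phi_t=(\|S_t\|^2+A^2-A_t^2)^{1/2}$ and $u_{t+1}=\|S_t\|S_t^*/\Phi_t\in\U$. Afterwards put $u_{t+1}=0$. If $A_M<A$, then $\Phi_t^2\le\Phi_{t-1}^2+2\Phi_{t-1}\ip{u_t}{y_t}$ for all $t\le M$. Therefore
\[
\Phi_t\le\frac{\Phi_t^2+\Phi_{t-1}^2}{2\Phi_{t-1}}\le\Phi_{t-1}+\ip{u_t}{y_t}.
\]
The claim follows because $\Phi_0=A$ and $\|S_M\|\le\Phi_M$.
\end{proof}

\subsection{Step 2: Bounding $\rho_k(\mu)$}

Fix a rule. For $H\subset[k]$, list the vectors $Y_t$ from the blocks in $H$ chronologically and apply the rule to this list. Denote the resulting sum $\sum\ip{u_t}{y_t}$ by $\Lambda(H)$.

Fix $\eta\in(0,1)$ and let $\theta=(2bw/\eta)^{1/p}$. To each $I\subset[k]$ we attach a random subset $I^\sharp\subset I$. Start with $H=\emptyset$ and visit the indices $j\in I$ in increasing order. If $\Lambda(H\cup\{j\})-\Lambda(H)\le\theta$, add $j$ to $H$. Otherwise, \emph{reject} $j$. Let $I^\sharp$ be the final value of $H$. By construction,
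\begin{equation}\label{eq:accepted}
\Lambda(I^\sharp)\le\theta|I^\sharp|.
\end{equation}
This procedure involves $\mu$ and $w$, but it appears only in the analysis.

\begin{lemma}\label{lem:select}
For any positive integers $k,b$, any fixed $I\subset[k]$ and any $\ell>0$, we have $\P(|I\setminus I^\sharp|\ge\ell)\le2^{|I|}\eta^\ell$.
\end{lemma}

\begin{proof}
When $j$ is visited, the current set $H$ is $\calF_{(j-1)b}$-measurable, and all its blocks precede block $j$. Hence
\[
\Lambda(H\cup\{j\})-\Lambda(H)=\sum_{t=(j-1)b+1}^{jb}\ip{u_t}{Y_t}
\]
for some $\calF_{t-1}$-measurable $u_t\in\U$. The summands are real martingale differences with conditional $p$th moments at most $w$. The real line is $(p,1)$-smooth, so \eqref{eq:taylor} applies to it with exponent $p$. Iterating gives the von Bahr--Esseen bound
\[
\E_{(j-1)b}\big|\Lambda(H\cup\{j\})-\Lambda(H)\big|^p\le2bw.
\]
By Markov's inequality, $j$ is rejected with conditional probability at most $\eta$ given $\calF_{(j-1)b}$. Rejection of $j$ is an event in $\calF_{jb}$. By the tower property, any prescribed $\lceil\ell\rceil$ indices are all rejected with probability at most $\eta^\ell$. There are at most $2^{|I|}$ ways to prescribe them.
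\end{proof}

\begin{prop}\label{prop:rho}
If $k$ is a multiple of $8$, then with probability at least $1-e^{-k/8}$,
\[
\rho_k(\mu)\le V_k(\mu)+2000^{1/p}\,\sigma(k/N)^{1/p'}.
\]
\end{prop}

\begin{proof}
Use the rule of Lemma~\ref{lem:path}(a) and $\eta=10^{-3}$. The entropy bound gives $\binom{k}{k/4}\le(256/27)^{k/4}$. By Lemma~\ref{lem:select}, the probability that some $I$ of size $k/4$ has $|I^\sharp|\le k/8$ is at most
\[
(256/27)^{k/4}\,2^{k/4}\,\eta^{k/8}=\big((512/27)^2\,10^{-3}\big)^{k/8}\le0.36^{k/8}\le e^{-k/8}.
\]
Suppose no such $I$ exists. Let $T$ attain the minimum in $V_k(\mu)$, and let $|J|=k/2$. The set $T$ meets at most $k/4$ blocks, so $J$ contains a set $I$ of $k/4$ blocks that avoid $T$. This $I$ depends on the data, which is harmless because our event covers every $I$. Lemma~\ref{lem:path}(a) and \eqref{eq:accepted} give
\[
b|I^\sharp|\,\|\overline Z_{I^\sharp}-\mu\|\le\theta|I^\sharp|+5\beta\Big(\sum_{t\in[N]\setminus T}\|Y_t\|^q\Big)^{1/q}.
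\]
Since $b|I^\sharp|>N/8$, we get $\|\overline Z_{I^\sharp}-\mu\|\le\theta/b+V_k(\mu)$. Finally, $\overline Z_{I^\sharp}\in\conv\{Z_j:j\in J\}$ and $\theta/b=2000^{1/p}\sigma b^{-1/p'}$.
\end{proof}

\subsection{Step 3: Bounding $V_k(\mu)$}

We use Chernoff's bound in the following form. Let $\xi_1,\dots,\xi_N\in[0,1]$ be adapted, with $\E_{t-1}\xi_t\le\nu/N$. For $\lambda>0$, convexity gives $\E_{t-1}e^{\lambda\xi_t}\le\exp((e^\lambda-1)\nu/N)$, so
\begin{equation}\label{eq:chernoff}
\P\Big(\sum_{t\le N}\xi_t\ge x\Big)\le\exp\big((e^\lambda-1)\nu-\lambda x\big).
\end{equation}

\begin{lemma}\label{lem:V}
Let $r=p\wedge q$ and $\tau=(16b)^{1/r}s$. With probability at least $1-e^{-k/8}$, fewer than $k/4$ indices $t\le N$ have $\|Y_t\|\ge\tau$, and
\[
V_k(\mu)\le320\,\beta s\,(k/N)^{1/r'}k^{-1/q'}.
\]
\end{lemma}

\begin{proof}
Let $\xi_t=\min\{1,\|Y_t\|/\tau\}^q\le(\|Y_t\|/\tau)^r$. By Jensen's inequality, $\E_{t-1}\xi_t\le1/(16b)$. Apply \eqref{eq:chernoff} with $\nu=k/16$, $x=k/4$ and $\lambda=1$. With probability at least $1-e^{-k/8}$, we have $\sum_t\xi_t<k/4$. Then $T=\{t\le N:\|Y_t\|\ge\tau\}$ has fewer than $k/4$ elements, and $\sum_{t\notin T}\|Y_t\|^q\le\tau^qk/4$. Thus $V_k(\mu)\le40\beta\tau(k/4)^{1/q}/(kb)$. It remains to note that $16^{1/r}4^{-1/q}\le8$.
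\end{proof}

\subsection{Step 4: Bounding $\|\est_n-\mu\|$}

\begin{lemma}\label{lem:close}
For all data and all $m,m'\in\B$,
\[
\|m-m'\|\le\rho_k(m)+\rho_k(m')\qquad\text{and}\qquad\|m-m'\|\le6\max\{F(m),F(m')\}.
\]
\end{lemma}

\begin{proof}
Let $u=(m-m')^*$, and let $J$ index the $k/2$ smallest values of $\ip{u}{Z_j}$. If $z\in\conv\{Z_j:j\in J\}$ and $z'\in\conv\{Z_j:j\notin J\}$, then $\ip{u}{z-z'}\le0$. Hence
\[
\|m-m'\|\le\ip{u}{m-z}+\ip{u}{z'-m'}\le\|m-z\|+\|m'-z'\|.
\]
This proves the first claim, and also the second when $F=\rho_N$.

Now let $F$ be given by \eqref{eq:F}. By Minkowski's inequality, each $V_k$ is Lipschitz with constant $40\beta N^{-1/q'}\le1/2$. Let $k$ and $k'$ attain the minima in $F(m)$ and $F(m')$. By symmetry we may assume $k\le k'$. Then $\rho_k(m)\le F(m)$, $V_k(m)\le F(m)$, and
\[
\rho_k(m')\le V_k(m')+F(m')\le F(m)+\tfrac12\|m-m'\|+F(m').
\]
The first claim now gives $\|m-m'\|\le4F(m)+2F(m')$.
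\end{proof}

The lemma also shows that $\est_n$ exists. The function $F$ is jointly continuous in $m$ and the data. Fix a dense sequence in $\B$. If $\inf F>0$, take its first point with $F\le2\inf F$. If $\inf F=0$, take its first point with $F\le1/i$ for each $i$. These points form a Cauchy sequence, and we use the limit.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conclusions of Proposition~\ref{prop:rho} and Lemma~\ref{lem:V} hold for all $k\in\calK$, except with probability at most $\sum_{k\in\calK}2e^{-k/8}\le2\sum_{i\ge1}(\delta/4)^i\le\delta$. Assume that they hold. By Lemma~\ref{lem:close}, $\|\est_n-\mu\|\le12F(\mu)$. It suffices to show $F(\mu)\le CR(n,L)$. Recall that $N\le n<2N$.

First suppose $80\beta N^{-1/q'}>1$, so that $R(n,L)\ge s/160$. By Lemma~\ref{lem:V} with $k=N$, any $N/2$ observations include one within distance $16s$ of $\mu$. Hence $F(\mu)=\rho_N(\mu)\le16s$, as required.

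Now suppose $80\beta N^{-1/q'}\le1$, so that the first term of \eqref{eq:rate} is $\beta sn^{-1/q'}$. Because $\sigma(k/N)^{1/p'}$ increases with $k$,
\[
F(\mu)\le2000\min_{k\in\calK}Q_k,\qquad Q_k:=\beta s(k/N)^{1/r'}k^{-1/q'}+\sigma(k/N)^{1/p'},
\]
where $r=p\wedge q$. Using $\sigma=\beta sD^{-1/q'}$, we distinguish three cases.
\begin{enumerate}
\item If $p\ge q$, take $k=\min\calK\le16L$. Then $Q_k\le\beta sN^{-1/q'}+\sigma(16L/N)^{1/p'}$.
\item If $p<q$ and $D>N$, take $k=N$. Then $Q_k=\beta sN^{-1/q'}+\sigma\le2\beta sN^{-1/q'}$.
\item If $p<q$ and $D\le N$, take the smallest $k\in\calK$ with $k\ge D$. Then $\beta sk^{-1/q'}\le\sigma$ and $k\le\max\{2D,16L\}$, so $Q_k\le2\sigma(16(D+L)/N)^{1/p'}$.
\end{enumerate}
In each case $Q_k\le12R(n,L)$.
\end{proof}

\begin{remark}\label{rem:single}
A single value of $k$ suffices for \eqref{eq:conj}. Let $k=8\lceil L\rceil\le n$ and $N=k\lfloor n/k\rfloor$, and minimize $\rho_k$ to within a factor of two. By Proposition~\ref{prop:rho} and Lemmas~\ref{lem:V} and~\ref{lem:close}, with probability at least $1-\delta$ the error is at most
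\[
3\rho_k(\mu)\le C\big(\beta s\,n^{-1/r'}+\sigma(L/n)^{1/p'}\big),\qquad r=p\wedge q.
\]
This estimator does not even use $q$ or $\beta$. It stores $O(L)$ vectors and minimizes a maximum of at most $2^k$ convex functions, a number polynomial in $1/\delta$.
\end{remark}

\section{Law of the Iterated Logarithm Rates}\label{sec:lil}

To cover all sample sizes at once, we spread the failure probability over dyadic epochs, as in \cite{HRMS,DH,WCMR}. Let $h$ be a positive function with $\sum_{i\ge1}1/h(i)\le1$. For $n\in[2^i,2^{i+1})$, let $\est^{\,h}_n$ be the estimator of Section~\ref{sec:results} with failure probability $\delta/h(i)$, and put $L_n=\log(4h(i)/\delta)$.

\begin{theorem}\label{thm:lil}
Under Assumptions~\ref{ass:smooth} and~\ref{ass:mean}, with probability at least $1-\delta$,
\[
\|\est^{\,h}_n-\mu\|\le C\,R(n,L_n)\qquad\text{simultaneously for all }n\text{ with }n\ge16L_n.
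\]
\end{theorem}

\begin{proof}
Within epoch $i$, both $N=2^i$ and $L_n$ are constant. So are the estimator and the event used in the proof of Theorem~\ref{thm:main}. That event fails with probability at most $\delta/h(i)$, and on it the bound holds for every admissible $n$ in the epoch. Sum over $i$.
\end{proof}

For $h(i)=i(i+1)$ we have $L_n\le\log(4/\delta)+2\log(1+\log_2n)$. The iterated logarithm thus enters only through the weak moment.

For finite variance, its necessity goes back to Farrell~\cite{Farrell}; see also Duchi and Haque~\cite{DH}. We show that it is necessary for every $p$, already for independent real observations that need not be identically distributed.

\begin{prop}\label{prop:lil}
Let $p\in(1,2]$, $\sigma>0$ and $\delta<1/2$. Suppose that estimators $\est_n$ and numbers $r_n\in(0,\infty]$ satisfy $\P(\forall n:|\est_n-\mu|\le r_n)\ge1-\delta$ for all independent real sequences with a common mean $\mu$ and $\E|X_t-\mu|^p\le\sigma^p$. Then
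\[
\limsup_{n\to\infty}\frac{r_n}{\sigma\,((\log\log n)/n)^{(p-1)/p}}\ge\frac1{17}.
\]
\end{prop}

\begin{proof}
Put $n_1=0$. For $j\ge2$ put $n_j=j!$, $\pi_j=(\log j)/(2n_j)$ and $a_j=\sigma\pi_j^{1/p'}/6$, and call $(n_{j-1},n_j]$ stage $j$. Since $\log\log n_j\sim\log j$ and $12\sqrt2<17$, it suffices to show that $r_{n_j}\ge a_j/2$ infinitely often. Suppose instead that $r_{n_j}<a_j/2$ for all large $j$.

Define a product law $\P_0$ as follows. In stage $j$, $X_t$ equals $a_j$ with probability $1-\pi_j$ and $-a_j(1-\pi_j)/\pi_j$ otherwise. Then $\E X_t=0$ and $\E|X_t|^p\le2(\sigma/6)^p$.

Define a product law $\P_j$ by modifying $\P_0$. For $t\le n_{j-1}$, independently replace $X_t$ by $a_j/\pi_j$ with probability $\pi_j$. For $t>n_{j-1}$, set $X_t=a_j$. Now $\E X_t=a_j$ and $\E|X_t|^p\le3(\sigma/6)^p$ for all $t$. Centering at most doubles an $L^p$ norm, so all these laws are admissible.

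Consider the events
\begin{align*}
G_j&=\{\est_{n_j}(X_1,\dots,X_{n_{j-1}},a_j,\dots,a_j)>a_j/2\},\\
H_j&=\{|\est_n|\le r_n\text{ for all }n\le n_{j-1}\},\\
E_j&=\{X_t=a_j\text{ throughout stage }j\}.
\end{align*}
For large $j$ we have $\P_j(G_j)\ge1-\delta$. The coupling above gives $\P_0(G_j)\ge1-\delta-n_{j-1}\pi_j=1-\delta-o(1)$. Also $\P_0(H_j)\ge1-\delta$. Under $\P_0$, the event $E_j$ is independent of $G_j\cap H_j$ and has probability at least $e^{-2\pi_jn_j}=1/j$. Therefore
\[
\P_0(G_j\cap H_j\cap E_j)\ge\frac{1-2\delta-o(1)}{j}.
\]
On this intersection, the first $n$ with $|\est_n|>r_n$ lies in stage $j$. The intersections are thus disjoint for large $j$, yet their probabilities have infinite sum. This is a contradiction.
\end{proof}

\section{Bound Comparison}\label{sec:compare}

\paragraph{Only a norm moment is bounded} Take $q=2$ and $w=v$, the setting of~\cite{WCMR}. Then $D=\beta^2$, and for $n\ge\beta^2$ the rate is of order
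\[
v^{1/p}\left(\frac{\beta^2+\log(4/\delta)}{n}\right)^{(p-1)/p}.
\]
Smoothness and confidence add, whereas in \eqref{eq:old} they multiply. For $p<2$ the power of $\beta$ is also smaller. In $\ell^\alpha$ with $1<\alpha<2$ and $w=v$, we have $D=1$, and the rate is of order $v^{1/p}\big(n^{-(\alpha-1)/\alpha}+(L/n)^{(p-1)/p}\big)$.

\paragraph{Euclidean space} In $\R^d$, averaging over a Gaussian direction shows that one may take $s=C\sigma\sqrt d$. Then $D$ is of order $d$, and Theorem~\ref{thm:main} gives error at most $C\sigma\big(\sqrt{d/n}+((d+L)/n)^{(p-1)/p}\big)$. This is the i.i.d.\ rate of~\cite{CTBJ}, now under martingale dependence. The first term of \eqref{eq:conj} is instead of order $\sigma\sqrt d\,n^{-(p-1)/p}$, which exceeds $\sigma(d/n)^{(p-1)/p}$ by the factor $d^{1/p-1/2}$.

\paragraph{Very small weak moment} In $\ell^2$, as $w\to0$, our rate tends to $v^{1/p}/\sqrt n$ for every $p$. A bound that contains the expected error of the sample mean cannot show this. Indeed, let $X$ equal $0$ with probability $1-1/n$, and otherwise be uniform on the sphere of radius $(nv)^{1/p}$ in $\R^d$. Then $w\to0$ as $d\to\infty$. With probability at least $1/e$, exactly one observation is nonzero, and the sample mean has error $v^{1/p}n^{-(p-1)/p}$.

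\section{Summary and Conclusion}

The minimax error of heavy-tailed mean estimation over $(q,\beta)$-smooth spaces is \eqref{eq:rate}, up to universal constants. Neither martingale dependence nor ignorance of the moments changes it. Validity at all times adds an unavoidable iterated logarithm to the weak term.

The estimator of~\cite{WCMR} remains much cheaper to compute, and its bound has small explicit constants. Evaluating \eqref{eq:F} by enumeration takes time exponential in $n$, and even the estimator of Remark~\ref{rem:single} has an objective of size polynomial in $1/\delta$. We do not know in which spaces the rate can be attained efficiently. Our lower bound concerns the spaces of Theorem~\ref{thm:lower}; a particular space, such as a low-dimensional one, may allow a faster rate. Finally, we leave open whether Rademacher type $q$, which is weaker than $q$-smoothness, is enough under martingale dependence.

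\appendix
\numberwithin{equation}{section}

\section{Proof of Theorem~\ref{thm:lower}}

In both appendices, $\zeta_1,\zeta_2,\dots$ are independent uniform signs. Put $\varphi_d=\min\{1,\beta d^{-1/q'}\}$.

\begin{lemma}\label{lem:spaces}
Each space $\B=\ell^\alpha$ of Theorem~\ref{thm:lower} has the following property. For every $d$ there is a norm $|\cdot|$ on $\R^d$ with
\begin{equation}\label{eq:norm}
|e_i|\le1,\qquad\tfrac14\varphi_d\|x\|_1\le|x|\le\beta\|x\|_q,
\end{equation}
such that $\B$ contains isometrically the $\ell^\alpha$-sum of any finite number of copies of $(\R^d,|\cdot|)$. For every $(q,\beta)$, some separable $(q,\beta)$-smooth space has this property with $\alpha=q$.
\end{lemma}

\begin{proof}
For $\B=\ell^q$ and $1\le\beta\le2$, take $|x|=\|x\|_q$ and use H\"older's inequality. This covers $\alpha\le2$, and also the last claim when $\beta\le2$.

For $\alpha\ge2$, take $|x|=(\E|\sum_i\zeta_ix_i|^\alpha)^{1/\alpha}$. This is the norm of a subspace of a finite-dimensional $\ell^\alpha$ space. The upper bound in \eqref{eq:norm} is Khintchine's inequality with constant $\sqrt{\alpha-1}$. By convexity and invariance under signs and permutations, $|x|\ge\|x\|_1|\mathbf1|/d$, where $\mathbf1=(1,\dots,1)$. Split $[d]$ into $a=\min\{d,\lfloor\alpha\rfloor\}$ groups, each of size at least $d/(2a)$. The sum of the $\zeta_i$ over a group is symmetric, and its mean absolute value is at least $\frac12\sqrt{d/a}$ by the $L^1$ Khintchine inequality with constant $1/\sqrt2$~\cite{Szarek}. Represent each group sum as its absolute value times an independent sign. Restricting to the event that these $a$ signs are positive and applying Jensen's inequality gives
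\[
|\mathbf1|\ge2^{-a/\alpha}\cdot\tfrac12\sqrt{ad}\ge\tfrac14\sqrt{ad}\ge\tfrac14\varphi_dd.
\]

Finally, let $\beta\ge2$. Let $E$ be $\ell^q$ with the norm
\[
|x|=\inf\big\{\big(\|y\|_1^q+(\beta/2)^q\|z\|_q^q\big)^{1/q}:x=y+z,\ y\in\ell^1\big\}.
\]
Then $|e_i|\le1$ and $\frac12\|x\|_q\le|x|\le\frac\beta2\|x\|_q$. If $x=y+z$ is supported on $[d]$, then $\|x\|_1\le\|y\|_1+d^{1/q'}\|z\|_q$. Hence $\|x\|_1\le(1+2d^{1/q'}/\beta)|x|\le3|x|/\varphi_d$, and \eqref{eq:norm} holds. Since $\ell^q$ is $(q,1)$-smooth, for any decomposition $x=y+z$ and any $h\in E$,
\[
|x+h|^q+|x-h|^q\le2\|y\|_1^q+(\beta/2)^q\big(2\|z\|_q^q+2\|h\|_q^q\big).
\]
Taking the infimum and using $\|h\|_q\le2|h|$ shows that $E$ is $(q,\beta)$-smooth. Summing \eqref{eq:smooth} over coordinates shows the same for $\B=\ell^q(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We have
\[
R(n,L)\le s\varphi_n+\sigma\big((D\wedge n)/n\big)^{1/p'}+\sigma(L/n)^{1/p'},
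\]
so it suffices to treat the three terms separately. For the first two, we hide the mean in rarely observed coordinates, in the spirit of~\cite{CTBJ}.

Fix $d\le n$, $M\ge1$ and $A>0$, and work in the $\ell^\alpha$-sum of $M$ copies of $(\R^d,|\cdot|)$. For $\omega\in\{\pm1\}^{M\times d}$, let $X=AM^{-1/\alpha}(\xi_1,\dots,\xi_M)$. Here the $\xi_g$ are independent, $\xi_g=\omega_{gi}e_i$ with probability $1/(8n)$ for each $i\le d$, and $\xi_g=0$ otherwise. The mean is $\mu_\omega=AM^{-1/\alpha}\omega/(8n)$.

Draw $\omega$ uniformly, and then draw $n$ independent copies of $X$. Let $S$ be the set of pairs $(g,i)$ that never appear. Each pair appears with probability at most $1/8$, so $\P(|S|\ge Md/2)\ge3/4$ by Markov's inequality. Let $\omega'$ be $\omega$ with its signs on $S$ reversed. The joint law of $\omega'$ and the sample equals that of $\omega$ and the sample. When $|S|\ge Md/2$, Jensen's inequality and \eqref{eq:norm} give
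\[
\|\mu_\omega-\mu_{\omega'}\|\ge\frac{A}{4n}\cdot\frac{\varphi_d|S|}{4M}\ge\frac{A\varphi_dd}{32n}.
\]
Any estimate is at least half this distance from one of the two means. So for some fixed $\omega$,
\begin{equation}\label{eq:hidden}
\P\Big(\|\est-\mu_\omega\|\ge\frac{A\varphi_dd}{64n}\Big)\ge\frac38>\delta.
\end{equation}

\emph{First term.} Take $d=n$ and $A=s/2$. Then $\|X\|\le s/2$, so $\|X-\mu_\omega\|\le s$. A functional $u\in\U$ restricts to $(u_1,\dots,u_M)$ with $\sum_g|u_g|_*^{\alpha'}\le1$, where $|\cdot|_*$ is the dual norm. By independence,
\[
\mathrm{Var}\,\ip{u}{X}\le A^2M^{-2/\alpha}\sum_g|u_g|_*^2\le A^2M^{-\min\{1,2/\alpha\}}.
\]
For large $M$ this is at most $\sigma^2$, and Assumption~\ref{ass:mean} holds. The distance in \eqref{eq:hidden} is $s\varphi_n/128$.

\emph{Second term.} Take $M=1$, $d=\lfloor D\wedge n\rfloor\ge(D\wedge n)/2$ and $A=(\sigma/\varphi_d)(n/d)^{1/p}$. Since $d\le D$, we have $\varphi_d\ge\sigma/s$. Thus $(\E\|X\|^p)^{1/p}\le A(d/(8n))^{1/p}\le s/2$. For $u\in\U$, \eqref{eq:norm} shows that the numbers $\ip{u}{e_i}$ are at most $1$ in absolute value and have $\ell^{q'}$ norm at most $\beta$. Since $p\le q'$,
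\[
\Big(\frac1d\sum_{i\le d}|\ip{u}{e_i}|^p\Big)^{1/p}\le\varphi_d,\qquad\text{so}\qquad(\E|\ip{u}{X}|^p)^{1/p}\le\sigma/2.
\]
Centering at most doubles these norms, so Assumption~\ref{ass:mean} holds. The distance in \eqref{eq:hidden} is $\sigma(d/n)^{1/p'}/64$.

\emph{Third term.} We use the two-point argument of~\cite{DLLO}. Let $\pi=\log(1/(2\delta))/(2n)$, so that $L/(8n)\le\pi\le1/2$. Fix a unit vector $e$. For each choice of sign, let $X=\pm\frac12\sigma\pi^{-1/p}e$ with probability $\pi$, and $X=0$ otherwise. Both laws satisfy Assumption~\ref{ass:mean}, and their means are $\sigma\pi^{1/p'}$ apart. Under either law, the sample is identically zero with probability $(1-\pi)^n>e^{-2\pi n}=2\delta$. So under one of them, the error is at least $\sigma\pi^{1/p'}/2$ with probability greater than $\delta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

The dual of a uniformly smooth space is uniformly convex, and every uniformly convex space has Rademacher type greater than one~\cite{Pisier}. That is, there are $\gamma\in(1,2]$ and $K<\infty$ such that
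\begin{equation}\label{eq:type}
\E\Big\|\sum_i\zeta_iu_i\Big\|\le K\Big(\sum_i\|u_i\|^\gamma\Big)^{1/\gamma}\qquad\text{for all finite families }(u_i)\text{ in }\B^*.
\end{equation}
We may take $\gamma$ and $K$ to depend only on $\beta$. Otherwise there would be $(2,\beta)$-smooth spaces $\B_j$ violating \eqref{eq:type} with $\gamma=1+1/j$ and $K=j$. Their $\ell^2$-sum would be $(2,\beta)$-smooth and would satisfy \eqref{eq:type} for no pair $(\gamma,K)$.

\paragraph{The estimator} Assume $\varepsilon\le1/4$. Set $K_1=64K\gamma'/\varepsilon$, and choose $a\in(0,\varepsilon/32]$ with $6K_1(2a)^{1/\gamma'}\le\varepsilon$. Let $k=\lceil6L/(\varepsilon^2a)\rceil$ and assume $n\ge k/\varepsilon$. Use $k$ blocks of length $b=\lfloor n/k\rfloor$, so that $N=kb\ge(1-\varepsilon)n$. For $I\subset[k]$ with $|I|\ge(1-\varepsilon)k$, define
\[
\osc(I)=\max\big\{\|\overline Z_I-\overline Z_{I\setminus H}\|:H\subset I,\ |H|\le2ak\big\}.
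\]
Let $\widehat I$ minimize $\osc$ among these sets, with ties broken lexicographically, and let $\widetilde\mu_n=\overline Z_{\widehat I}$.

\paragraph{Every set of blocks has a large subset with a small sum} Put $W_j=Z_j-\mu$, $\eta=(4e)^{-1/a}$, $\theta=\sqrt{2bw/\eta}$, $A=\beta\sqrt{(1+\varepsilon)Nv}$ and
\[
\varrho=\frac AN+\frac\theta b=\beta\sqrt{\frac{(1+\varepsilon)v}{N}}+\sqrt{\frac{2wk}{\eta N}}.
\]
Apply Lemma~\ref{lem:select} to the rule of Lemma~\ref{lem:path}(b). Except with probability $4^k\eta^{ak}=e^{-k}\le\delta/4$, every $I\subset[k]$ has $|I\setminus I^\sharp|<ak$.

Next let $\tau^2=2Nv/(ak)$ and $\xi_t=\min\{1,\|Y_t\|^2/\tau^2\}$. Apply \eqref{eq:chernoff} with $\nu=ak/2$ and $\lambda=\log(1+\varepsilon)$. Except with probability $e^{-\varepsilon^2\nu/3}\le\delta/4$, we have $\sum_t\xi_t<(1+\varepsilon)\nu$. Then $T=\{t\le N:\|Y_t\|\ge\tau\}$ has fewer than $ak$ elements, and $\beta^2\sum_{t\notin T}\|Y_t\|^2<A^2$.

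Assume both events from now on. Given $I$, delete the blocks that meet $T$ and apply the operation $\sharp$ to the rest. By Lemma~\ref{lem:path}(b) and \eqref{eq:accepted},
\begin{equation}\label{eq:star}
\text{every }I\subset[k]\text{ contains an }I'\text{ with }|I\setminus I'|\le2ak\text{ and }\Big\|\sum_{j\in I'}W_j\Big\|\le k\varrho.
\end{equation}
Let $\varrho_1=16\varrho/\varepsilon$. For $u\in\U$, apply \eqref{eq:star} to $I=\{j:\ip{u}{W_j}>\varrho_1\}$. This gives $|I'|\le\varepsilon k/16$, hence $|I|\le\varepsilon k/8$. Doing the same for $-u$, we obtain
\begin{equation}\label{eq:count}
\#\{j:|\ip{u}{W_j}|>\varrho_1\}\le\varepsilon k/4\qquad\text{for all }u\in\U.
\end{equation}

\paragraph{Some large set has small oscillation} Call a nonempty $H\subset[k]$ \emph{aligned} if some $u\in\U$ satisfies $\ip{u}{W_j}>4K\varrho_1(k/|H|)^{1/\gamma}$ for all $j\in H$. Take a maximal family of disjoint aligned sets $H_i$, with functionals $u_i$. Keeping the data fixed, consider
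\[
u=\sum_i\zeta_i(|H_i|/k)^{1/\gamma}u_i.
\]
By \eqref{eq:type}, $\|u\|\le4K$ with probability at least $3/4$. For $j\in H_i$, whatever the other signs are, at least one value of $\zeta_i$ gives $|\ip{u}{W_j}|>4K\varrho_1$. So both inequalities hold with probability at least $1/4$. Summing over $j$ and applying \eqref{eq:count} to $u/(4K)$ gives $\frac14\sum_i|H_i|\le\varepsilon k/4$.

The set $I_0=[k]\setminus\bigcup_iH_i$ therefore has at least $(1-\varepsilon)k$ elements. By maximality it has no aligned subset. Thus, for each $u\in\U$, the $\ell$th largest value of $\ip{u}{W_j}$ over $j\in I_0$ is at most $4K\varrho_1(k/\ell)^{1/\gamma}$. Since $\sum_{\ell\le h}\ell^{-1/\gamma}\le\gamma'h^{1/\gamma'}$,
\[
\Big\|\sum_{j\in H}W_j\Big\|\le K_1\varrho k\,(|H|/k)^{1/\gamma'}\qquad\text{for all }H\subset I_0.
\]
In particular, $\|\overline Z_{I_0}-\mu\|\le2K_1\varrho$. If $H\subset I_0$ and $|H|\le2ak$, then $|I_0\setminus H|\ge k/2$, and
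\[
\|\overline Z_{I_0}-\overline Z_{I_0\setminus H}\|=\frac{\big\|\sum_{j\in H}(Z_j-\overline Z_{I_0})\big\|}{|I_0\setminus H|}\le2K_1\varrho\big((2a)^{1/\gamma'}+4a\big)\le\varepsilon\varrho.
\]

\paragraph{The error bound} We have shown that $\osc(\widehat I)\le\osc(I_0)\le\varepsilon\varrho$. Applying \eqref{eq:star} to $\widehat I$ gives a subset $I'$ with $|I'|\ge(1-2\varepsilon)k$. Hence
\[
\|\widetilde\mu_n-\mu\|\le\osc(\widehat I)+\|\overline Z_{I'}-\mu\|\le\Big(\varepsilon+\frac1{1-2\varepsilon}\Big)\varrho\le(1+C\varepsilon)\beta\sqrt{\frac vn}+C_{\varepsilon,\beta}\sqrt{\frac{wL}{n}}.
\]
Rescaling $\varepsilon$ proves the first claim.

\paragraph{Failure for $\varepsilon=0$} Suppose the claim held in $\ell^2$ with $\varepsilon=0$ and some constant $C_0$. Fix $v$, $\delta=1/4$ and $n\ge C_0L$, and choose $\pi<1$ with $\pi^n>1/2$. In $\R^d\subset\ell^2$, let $X_t=\mu+\chi_tG_t$, where $\chi_t\sim\mathrm{Bernoulli}(\pi)$ and $G_t\sim\mathcal N(0,\frac{v}{\pi d}I_d)$ are all independent. Assumption~\ref{ass:mean} holds with $w=v/d$, so the claimed radius tends to $\sqrt{v/n}$ as $d\to\infty$.

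Give $\mu$ the prior $\mathcal N(0,vI_d)$. Conditionally on the sample and on $\chi_1=\dots=\chi_n=1$, the law of $\mu$ is Gaussian with covariance $\frac{v}{1+\pi nd}I_d$. A ball of given radius has the most mass when it is centered at the mean of this Gaussian. By the law of large numbers, that mass tends to zero for any fixed radius below $\sqrt{v/(\pi n)}$. The average failure probability of any estimator is therefore at least $\pi^n-o(1)>\delta$ for large $d$, a contradiction. \qed

\end{document}
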